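\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\avg}{\mathop{\mathrm{avg}}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\mdl}[1]{\mathcal{#1}}

\title{Metastability and Hardy sequences of superpolynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multiple ergodic averages along $\lfloor a(n) \rfloor$ are known to converge for many functions $a$ that belong to a Hardy field and grow at most polynomially. Frantzikinakis has asked for a Hardy field function that grows faster than every polynomial and is good for multiple recurrence and convergence. We show that there are such functions at every rate of growth up to $\exp(t^{1-\delta})$. Specifically, every Hardy field function in this range is asymptotic to another one, along which all polynomial multiple averages of nilpotent actions converge in norm, to the same limits as along the integers. The main step turns a uniform bound on metastability into a uniform bound on correlation with random signs. It rests on the metastable Egorov theorem of Avigad, Dean, and Rute.
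\end{abstract}

\maketitle

\section{Introduction}
\label{introduction:section}

Let $T$ be an invertible measure-preserving transformation of a probability space, and let $f$ be a bounded function. The averages of $T^{n^2} f$ converge in norm, but their limit can differ from that of the averages of $T^n f$, since the squares favor some residue classes. The bias is easily washed out. If $W$ is large, the average of $T^{m+t} f$ over $0 \leq t < W$ is close to the ergodic limit, whatever $m$ may be. So if we add to $n^2$ a single number $r(n)$, drawn at random from a slowly growing interval, we may hope that the random choice does the work of the average.

The catch is that $r$ has to be chosen before the system is known. For each system most choices work, but there are uncountably many systems, and we need one choice that works for all of them. We will see that such a choice exists whenever the relevant convergence theorem is sufficiently uniform, and we will use this to construct very sparse sequences along which multiple averages converge.

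A sequence of integers $(m_n)$ is \emph{good for multiple convergence} if the averages
\begin{equation}
\label{powers:eq}
 \frac{1}{N} \sum_{n=1}^N T^{m_n} f_1 \cdot T^{2 m_n} f_2 \cdots T^{k m_n} f_k
\end{equation}
converge in $L^2$ for every $k$, every system, and all bounded $f_1, \ldots, f_k$. It is \emph{good for multiple recurrence} if for every $k$, every system, and every set $A$ of positive measure, there is an $m_n \neq 0$ such that $A \cap T^{-m_n} A \cap \cdots \cap T^{-k m_n} A$ has positive measure. A \emph{Hardy field} is a field of germs of real functions at $+\infty$ that is closed under differentiation. The functions $t^{3/2}$, $t^{\log t}$, and $\exp(\sqrt t)$ all belong to one.

Much is known about sequences $\lfloor a(n) \rfloor$ when $a$ belongs to a Hardy field and has polynomial growth. Multiple recurrence was studied by Frantzikinakis and Wierdl \cite{fw}, and the convergence of (\ref{powers:eq}) by Frantzikinakis \cite{fra:10}. Their results have been extended to families of functions \cite{bmr,tsinas} and, in various cases, to commuting transformations \cite{dks}; see the survey \cite{kuca}. These arguments use the fact that a fixed number of differencing operations makes $a$ essentially constant, which fails as soon as $a$ outgrows the polynomials. Beyond that point there are results on equidistribution and on averages of a single function \cite{karatsuba,bosh,bkqw}, but we know of none on multiple averages. Frantzikinakis \cite{fra:16} poses the following problem:
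\begin{quote}
Find a function $a$ in a Hardy field such that $a(t)/t^N \to \infty$ for every $N$, and $\lfloor a(n) \rfloor$ is good for multiple recurrence and convergence.
\end{quote}

Here we solve this problem. Our main result, Theorem~\ref{main:thm}, implies the following:
\begin{quote}
Suppose $b$ belongs to a Hardy field, $b(t)/t^N \to \infty$ for every $N$, and $\log b(t) = O(t^{1-\delta})$ for some $\delta > 0$. Then there is an $a$ in a Hardy field, integer-valued on the integers, such that $a(t)/b(t) \to 1$ and
\[
 \lim_{N \to \infty} \frac{1}{N} \sum_{n=1}^N T_1^{a(n)} f_1 \cdots T_k^{a(n)} f_k
 = \lim_{N \to \infty} \frac{1}{N} \sum_{n=1}^N T_1^{n} f_1 \cdots T_k^{n} f_k
\]
in $L^2$ whenever $T_1, \ldots, T_k$ generate a nilpotent group and $f_1, \ldots, f_k$ are bounded.
\end{quote}
The theorem also allows polynomial expressions in $a(n)$ in the exponents, and it yields the corresponding recurrence statements. The range of growth is close to the largest possible, since a lacunary sequence is not even good for single recurrence \cite{katznelson}. We stress that the function $a$ is constructed for the purpose. The theorem does not decide whether $\lfloor n^{\log n} \rfloor$ or $\lfloor \exp(\sqrt n) \rfloor$ is itself good, and Proposition~\ref{bad:prop} shows that growth alone cannot decide this.

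The uniformity we need is expressed in terms of metastability. A functional $M(F)$ is a \emph{bound on the $\varepsilon$-metastable convergence} of a sequence $(v_n)$ in a normed space if, for every $F : \NN \to \NN$, there is an $m \leq M(F)$ such that $\|v_n - v_{n'}\| < \varepsilon$ for all $n, n' \in [m, F(m)]$. Multiple ergodic averages have no uniform rate of convergence, but Tao \cite{tao} and Walsh \cite{walsh} have shown that they have uniform bounds of this kind. Avigad, Dean, and Rute \cite{adr}, strengthening a result of Tao \cite{tao}, have shown that if every member of a random family of sequences obeys such a bound, then a \emph{single} $m$ works for most of the family. Moreover, this $m$ has a bound that does not depend on the probability space.

That independence is what we exploit. Since the bound is known in advance, we can build a random sequence with a disturbance at every scale that $m$ might select. In Section~\ref{signs:section}, we use this to show that a family of sequences whose products have uniformly metastable averages cannot correlate with random signs. In Section~\ref{perturbation:section}, we deduce that a sequence which is locally close to polynomials can be perturbed so as to be good for all systems at once. In Section~\ref{hardy:section}, we show that the perturbation can be carried out inside a Hardy field.

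\section{A fact about random signs}
\label{signs:section}

We write $[H]$ for $\{0, \ldots, H-1\}$, use $\avg$ for an average over a finite set, and use $\Ex$ for expectation. If $v$ is a sequence indexed by $\ZZ$, its Ces\`aro means are
\[
 A_n(v) = \avg_{0 \leq h \leq n} v(h).
\]
Say that a family of sequences is \emph{uniformly metastable} if for every $\varepsilon > 0$ there is one functional that bounds the $\varepsilon$-metastable convergence of $(A_n(v))$ for every $v$ in the family. If $\mdl C$ is a nonempty family of sequences $c : \ZZ \to [-1,1]$, set
\[
 R_H(\mdl C) = \Ex \sup_{c \in \mdl C} \avg_{h \in [H]} \sigma_h c(h),
\]
where the $\sigma_h$ are independent, uniformly distributed signs. This is the \emph{Rademacher complexity} of $\mdl C$.

We begin with an observation about the effect of flipping signs in blocks.

\begin{proposition}
\label{flip:prop}
Let $B_1, \ldots, B_K$ be disjoint subsets of $[H]$, and let $\sigma_0, \ldots, \sigma_{H-1}$ and $w_1, \ldots, w_K$ be independent, uniformly distributed signs. Let $\sigma^w$ be the result of multiplying $\sigma_h$ by $w_j$ whenever $h \in B_j$. Then for every real function $\varphi$ on $\{-1,1\}^{[H]}$, every $j$, and every $h \in B_j$,
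\[
 \Ex \big( w_j \, \varphi(\sigma) \, \varphi(\sigma^w) \big) \geq \big( \Ex (\sigma_h \varphi(\sigma)) \big)^2.
\]
\end{proposition}

\begin{proof}
Write $\varphi(\sigma) = \sum_{S \subseteq [H]} \hat\varphi(S) \prod_{i \in S} \sigma_i$. Averaging first over $\sigma$ shows that the left side is
\[
 \sum_S \hat\varphi(S)^2 \; \Ex \Big( w_j \prod_{i=1}^K w_i^{|S \cap B_i|} \Big).
\]
Each expectation here is $0$ or $1$. The one for $S = \{h\}$ is $1$, and $\hat\varphi(\{h\}) = \Ex(\sigma_h \varphi(\sigma))$.
\end{proof}

Thus if a family can imitate arbitrary signs, the average of a product of two of its members over a block retains a trace of whether that block was flipped. The main result of this section shows that this is incompatible with metastability.

\begin{theorem}
\label{signs:thm}
Let $\mdl C$ be a nonempty family of sequences $c : \ZZ \to [-1,1]$ that is closed under shifts, and suppose that the family of products $c \cdot c'$ with $c, c' \in \mdl C$ is uniformly metastable. Then $R_H(\mdl C) \to 0$ as $H \to \infty$, at a rate that depends only on the bounds on metastability.
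\end{theorem}

The proof uses the following special case of the metastable Egorov theorem \cite[Theorem 3.1]{adr}.

\begin{theorem}[Avigad, Dean, and Rute]
\label{egorov:thm}
For every $\eta > 0$ and every functional $M_1$, there is a functional $M_2$ with the following property. Let $(Y_n)$ be a sequence of real random variables on any probability space, and suppose that $M_1$ bounds the $\eta$-metastable convergence of $(Y_n(\omega))$ for every $\omega$. Then for every $F$ there is an $m \leq M_2(F)$ such that, with probability greater than $1 - \eta$, we have $|Y_n - Y_{n'}| < \eta$ for all $n, n' \in [m, F(m)]$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{signs:thm}]
Fix $0 < \varepsilon \leq 1$, and set
\[
 \eta = \varepsilon^2/8, \qquad Q = \lceil 1/\eta \rceil, \qquad J = \lceil 1/\eta^2 \rceil, \qquad F(m) = Q^{m+J}.
\]
Let $M_1$ bound the $\eta$-metastable convergence of the Ces\`aro means of all the products. Let $M_2$ be given by Theorem~\ref{egorov:thm}, and set $K = M_2(F) + J$. Note that $K$ has been fixed before any probability space has been chosen. We will show that $R_H(\mdl C) \leq \varepsilon$ whenever $H \geq Q^K/\eta$.

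Suppose otherwise. Then we can assign to each $\sigma \in \{-1,1\}^{[H]}$ a sequence $c_\sigma \in \mdl C$ in such a way that the numbers $\beta_h = \Ex(\sigma_h c_\sigma(h))$ satisfy $\avg_{h \in [H]} \beta_h \geq \varepsilon$. Hence $\avg_{h \in [H]} \beta_h^2 \geq \varepsilon^2$.

Choose $\sigma$ and $w_1, \ldots, w_K$ at random, and, independently, choose $x$ uniformly from $\{0, \ldots, H - Q^K\}$. For $1 \leq j \leq K$, let $I_j = [Q^j] \setminus [Q^{j-1}]$ and $B_j = x + I_j$. The sets $B_j$ are disjoint subsets of $[H]$, so we can form $\sigma^w$ as in Proposition~\ref{flip:prop}. Define a random sequence and its block averages by
\[
 e(i) = c_\sigma(x+i) \, c_{\sigma^w}(x+i), \qquad S_j = \avg_{i \in I_j} e(i).
\]

First we show that $S_j$ correlates with $w_j$. For $i \in [Q^K]$, the point $x + i$ is uniformly distributed on a subset of $[H]$ that omits fewer than $Q^K$ points. Since $|\beta_h| \leq 1$, this gives $\Ex \beta_{x+i}^2 \geq \varepsilon^2 - Q^K/H \geq \varepsilon^2 - \eta$. Conditioning on $x$ and applying Proposition~\ref{flip:prop} to $\varphi(\sigma) = c_\sigma(x+i)$ for each $i \in I_j$, we get
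\begin{equation}
\label{correlation:eq}
 \Ex (w_j S_j) \geq \varepsilon^2 - \eta \qquad \mbox{for $1 \leq j \leq K$.}
\end{equation}

Next we show that many of the $S_j$ are close to a single random variable. Every value of $e$ is a product of two members of $\mdl C$, so Theorem~\ref{egorov:thm} applies to $Y_n = A_n(e)$. It provides a nonrandom $m \leq M_2(F)$ such that
\[
 \Ex |Y_n - Y_m| \leq \eta + 2\eta = 3\eta \qquad \mbox{for $n \in [m, F(m)]$.}
\]
Suppose $m < j \leq m + J$. Then $j \leq K$, and $n = Q^j - 1$ lies in $[m, F(m)]$. The block $I_j$ makes up all but a fraction $1/Q$ of $[Q^j]$, so $|S_j - Y_n| \leq 2/Q \leq 2\eta$. Hence $\Ex|S_j - Y_m| \leq 5\eta$, and (\ref{correlation:eq}) implies
\[
 \Ex (w_j Y_m) \geq \varepsilon^2 - 6\eta = 2\eta.
\]
This holds for $J$ values of $j$. But the $w_j$ are orthonormal and $|Y_m| \leq 1$, so Bessel's inequality gives $4 \eta^2 J \leq 1$, contrary to the choice of $J$.
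\end{proof}

The hypothesis on products cannot be replaced by one on $\mdl C$ alone. Consider the sequences of signs satisfying $c(2h+1) = -c(2h)$, together with their shifts. Their Ces\`aro means tend to $0$ at a uniform rate, yet $R_H \geq 1/2$ for even $H$.

The conclusion of Theorem~\ref{signs:thm} is an ordinary rate of convergence, although the hypothesis provides none. When $M_1$ is continuous, the number $M_2(F)$, and with it the threshold $Q^K/\eta$, can be computed by the recursion along the tree of unsecured sequences described in \cite[Section 2]{adr}.

\section{Convergence along perturbed sequences}
\label{perturbation:section}

Say that $u$ is a \emph{multiple sequence of order $s$} if
\[
 u(n) = \prod_{i=1}^s \big( T_{i,1}^{p_{i,1}(n)} \cdots T_{i,s}^{p_{i,s}(n)} \big) f_i \qquad (n \in \ZZ),
\]
where
\begin{itemize}
\item the $T_{i,j}$ are invertible measure-preserving transformations of a probability space $(X,\mu)$, generating a nilpotent group of class at most $s$;
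\item the $p_{i,j}$ are integer-valued polynomials of degree at most $s$; and
\item the $f_i$ are measurable functions from $X$ to $[-1,1]$.
\end{itemize}
By inserting trivial factors, we can view a sequence of order $s$ as one of any higher order. If $u$ has order $s$ and $p$ is an integer polynomial of degree at most $s$, then $h \mapsto u(p(h))$ has order $s^2$, whatever the coefficients of $p$.

We need two known facts. The first is the quantitative form of Walsh's theorem \cite[Theorem 3.2 and Section 4]{walsh}. Its bound depends only on the complexity of the system of polynomial maps, which is bounded in terms of $s$; see also \cite[Section 4]{zk}. The second is convergence along all F\o lner sequences \cite[Theorem 1.1]{zk}.

\begin{theorem}[Walsh; Zorin-Kranich]
\label{walsh:thm}
The following hold, with respect to the $L^2$ norm.
\begin{enumerate}
\item For each $s$, the family of all multiple sequences of order $s$, on all probability spaces, is uniformly metastable.
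\item For each multiple sequence $u$ there is a function $L(u)$ such that
\[
 \lim_{W \to \infty} \; \sup_{x \in \ZZ} \Big\| \avg_{t \in [W]} u(x+t) - L(u) \Big\|_2 = 0.
\]
\end{enumerate}
\end{theorem}

We can now make one random choice for all systems and all polynomials of a given degree.

\begin{lemma}
\label{pattern:lemma}
For all positive integers $s$ and $W$ and every $\varepsilon > 0$, there are an $H$ and a function $r : [H] \to [W]$ with the following property. For every multiple sequence $u$ of order $s$ and every integer polynomial $p$ of degree at most $s$,
\[
 \Big\| \avg_{h \in [H]} u(p(h) + r(h)) - \avg_{h \in [H]} \avg_{t \in [W]} u(p(h) + t) \Big\|_2 \leq \varepsilon.
\]
\end{lemma}

\begin{proof}
Let $\mdl C$ be the family of sequences $h \mapsto \int f \cdot v(h) \, d\mu$, where $v$ is a multiple sequence of order $s^2$ and $f$ takes values in $[-1,1]$. This family is closed under shifts and contains the zero sequence. A product of two members has the same form on the product space, with a multiple sequence of order $2s^2$. So the products are uniformly metastable by Theorem~\ref{walsh:thm}(1). By Theorem~\ref{signs:thm}, we can choose $H$ so that $W \sqrt{R_H(\mdl C)} \leq \varepsilon$.

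Let the values $r(h)$ be independent and uniformly distributed in $[W]$. For $t \in [W]$, set
\[
 \xi_{t,h} = 1_{r(h) = t} - \frac{1}{W}, \qquad \Delta_t = \sup_{c \in \mdl C} \avg_{h \in [H]} \xi_{t,h} \, c(h).
\]
We claim that $\Ex \Delta_t \leq R_H(\mdl C)$. This is the usual symmetrization argument \cite{gz}. Let $\xi'$ be an independent copy of $\xi$, and let $\theta_h = \xi_{t,h} - \xi'_{t,h}$. The $\theta_h$ are independent and symmetric, and they lie in $[-1,1]$. Since $\xi'$ has mean zero, Jensen's inequality gives
\[
 \Ex \Delta_t \leq \Ex \sup_{c \in \mdl C} \avg_{h \in [H]} \theta_h c(h) = \Ex_\theta \Ex_\sigma \sup_{c \in \mdl C} \avg_{h \in [H]} \sigma_h \theta_h c(h).
\]
The inner expectation is a convex function of $\theta \in [-1,1]^{[H]}$, and it equals $R_H(\mdl C)$ at every vertex of the cube. This proves the claim. Consequently $\Ex \sum_t \sqrt{\Delta_t} \leq \varepsilon$, and we can fix an $r$ for which $\sum_t \sqrt{\Delta_t} \leq \varepsilon$.

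Now let $u$ and $p$ be given. The difference in the statement of the lemma is $\sum_{t \in [W]} g_t$, where
\[
 g_t = \avg_{h \in [H]} \xi_{t,h} \, u(p(h) + t).
\]
Since $|g_t| \leq 1$, the sequence $h \mapsto \int g_t \cdot u(p(h)+t) \, d\mu$ belongs to $\mdl C$. Therefore
\[
 \|g_t\|_2^2 = \avg_{h \in [H]} \xi_{t,h} \int g_t \cdot u(p(h)+t) \, d\mu \leq \Delta_t,
\]
and the triangle inequality completes the proof.
\end{proof}

Call a sequence of integers $(m_n)$ \emph{universal} if
\[
 \lim_{N \to \infty} \frac{1}{N} \sum_{n=1}^N u(m_n) = L(u)
\]
in $L^2$ for every multiple sequence $u$ of every order. In other words, averaging along $(m_n)$ gives the same result as averaging along the integers.

A function of rapid growth is not within a bounded distance of a polynomial of fixed degree, even on short intervals. The next theorem uses the fact that it can be close to one in \emph{relative} terms. This allows the degree to increase as slowly as Lemma~\ref{pattern:lemma} requires, however fast the function grows.

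\begin{theorem}
\label{perturbation:thm}
Let $\delta > 0$, and let $g$ be a function such that $g(t)/t^N \to \infty$ for every $N$. Suppose that for each $k$, the derivative $g^{(k)}(t)$ exists for large $t$ and is $O(g(t) t^{-\delta k})$. Then there is a universal sequence $(m_n)$ such that $m_n - g(n) = O(g(n) n^{-N})$ for every $N$.
\end{theorem}

\begin{proof}
For $j \geq 1$, let $H_j$ and $r_j$ be given by Lemma~\ref{pattern:lemma} with $s = W = j$ and $\varepsilon = 1/j$. For a large integer $x$, let $p_{j,x}(h)$ be the Taylor polynomial of degree $j$ of $g(x+h)$, with each coefficient rounded to an integer.

Fix $j$. Since $g'/g \to 0$, we have $g(x+h)/g(x) \to 1$ uniformly for $0 \leq h \leq H_j$. On this interval the Taylor remainder is $O(g(x) x^{-\delta(j+1)})$. The rounding error and $r_j$ are bounded independently of $x$, while $g(x) x^{-\delta(j+1)} \to \infty$. Hence for all sufficiently large $x$ and all $h \in [H_j]$,
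\begin{equation}
\label{close:eq}
 | p_{j,x}(h) + r_j(h) - g(x+h) | \leq g(x+h) \, (x+h)^{-\delta j}.
\end{equation}
Choose $n_1 < n_2 < \cdots$ so that (\ref{close:eq}) holds for $x \geq n_j$, $n_j \geq j H_j$, and $H_j$ divides $n_{j+1} - n_j$. Divide the integers in $[n_j, n_{j+1})$ into blocks $x + [H_j]$, which we call the blocks of stage $j$. On such a block define
\[
 m_{x+h} = p_{j,x}(h) + r_j(h),
\]
and define $m_n$ arbitrarily for $n < n_1$. The required estimate for $m_n - g(n)$ follows from (\ref{close:eq}).

Let $u$ be a multiple sequence of order $s$. If $j \geq s$, Lemma~\ref{pattern:lemma} shows that the average of $u(m_n)$ over any block of stage $j$ is within
\[
 \varepsilon_j = \frac{1}{j} + \sup_{y \in \ZZ} \Big\| \avg_{t \in [j]} u(y+t) - L(u) \Big\|_2
\]
of $L(u)$. By Theorem~\ref{walsh:thm}(2), $\varepsilon_j \to 0$. If $n_j \leq N < n_{j+1}$, the integers from $n_1$ to $N$ form complete blocks, apart from at most $H_j \leq N/j$ of them. The stages below any fixed one contain only finitely many integers, and $\|u(m)\|_2 \leq 1$ for every $m$. So the averages of $u(m_n)$ converge to $L(u)$.
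\end{proof}

\section{Perturbations within Hardy fields}
\label{hardy:section}

We recall some standard facts \cite{rosenlicht}. A nonzero element of a Hardy field eventually has constant sign. So the field is ordered by eventual comparison, and each element has a limit in the extended reals. Every Hardy field can be enlarged to one that contains the real powers of $t$ and the logarithms of its positive elements. In such a field, if $f = O(t^c)$ and $c \neq 0$, then $f' = O(t^{c-1})$, by l'H\^opital's rule.

Say that a germ $\varphi$ is \emph{negligible} if $\varphi^{(k)}(t) = O(t^{-N})$ for all $k$ and $N$. Adding a negligible germ can take a function out of every Hardy field; consider $1 + e^{-t} \sin t$. The next lemma shows that this cannot happen once the function has been given a sufficiently generic asymptotic expansion. The observation that Hardy fields have this kind of flexibility beyond polynomial growth goes back to Boshernitzan \cite{bosh}. We include a proof of the form we need.

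\begin{lemma}
\label{flexible:lemma}
Let $b$ belong to a Hardy field. There is a smooth function $y$, with $y^{(k)}(t) = O(t^{-k-1})$ for every $k$, such that $b \cdot (1 + y + \varphi)$ belongs to a Hardy field for every negligible $\varphi$.
\end{lemma}

\begin{proof}
Let $\mdl K$ be the countable Hardy field generated over $\QQ$ by $t$, $b$, and the derivatives of $b$. Let $\mdl O$ be the ring of elements of $\mdl K$ that are $O(t^N)$ for some $N$, and let $\mdl I$ be the ideal of those that are $O(t^{-N})$ for every $N$. If $f \in \mdl O \setminus \mdl I$, then $t^N |f| \to \infty$ for some $N$, and so $1/f \in \mdl O$. Thus $\mdl O / \mdl I$ is a field containing $\QQ(t)$.

If $P(Y_0, \ldots, Y_d)$ is a polynomial over $\mdl K$, write $P[z]$ for $P(z, z', \ldots, z^{(d)})$. Call $P$ \emph{normalized} if its coefficients are bounded and one of them is $1$. Every nonzero polynomial becomes normalized when we divide it by a coefficient of largest absolute value. Enumerate the normalized polynomials, in any number of variables, as $P_1, P_2, \ldots$.

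Starting with $y_0 = 0$ and $N_0 = 1$, we define $y_m \in \QQ[1/t]$ and integers $N_m > N_{m-1}$ so that
\begin{enumerate}
\item $y_m - y_{m-1}$ involves only powers $t^{-i}$ with $N_{m-1} \leq i < N_m$; and
\item $t^{N_m} \, |P_m[y_m]| \to \infty$.
\end{enumerate}
Suppose $P_m$ has variables $Y_0, \ldots, Y_d$, and consider
\[
 z_c = y_{m-1} + \sum_{i=0}^d c_i \, t^{-N_{m-1} - i}, \qquad c \in \QQ^{d+1}.
\]
The map $c \mapsto (z_c, z_c', \ldots, z_c^{(d)})$ is affine over $\QQ(t)$. It is invertible, because the Wronskian of distinct powers of $t$ is nonzero. The reduction of $P_m$ modulo $\mdl I$ is a nonzero polynomial, so its composition with this map is a nonzero polynomial in $c$ over $\mdl O/\mdl I$. Such a polynomial cannot vanish on all of $\QQ^{d+1}$. Hence $P_m[z_c] \notin \mdl I$ for some $c$. Let $y_m = z_c$, and take $N_m$ large enough that (1) and (2) hold.

The $y_m$ are partial sums of a formal power series in $1/t$ with no constant term. By Borel's lemma there is a smooth function with this Taylor series at $0$. Evaluating it at $1/t$ gives a smooth $y$ with
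\[
 (y - y_m)^{(k)}(t) = O(t^{-N_m - k}) \qquad \mbox{for all $m$ and $k$.}
\]
The case $m = 0$ is the bound in the statement of the lemma.

Now let $\varphi$ be negligible, and let $z = y + \varphi$. The coefficients of $P_m$ are bounded, as are the derivatives of $z$ and $y_m$. So $P_m[z] - P_m[y_m] = O(t^{-N_m})$, and (2) implies that $P_m[z]$ is eventually nonzero. It follows that every nonzero element of the differential ring $\mdl K[z, z', z'', \ldots]$ is an invertible germ. Its field of fractions is therefore a Hardy field, and it contains $b \cdot (1+z)$.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{main:thm}
Let $b$ belong to a Hardy field. Suppose that $b(t)/t^N \to \infty$ for every $N$, and that $\log b(t) = O(t^{1-\delta})$ for some $\delta > 0$. Then there is a function $a$ in a Hardy field such that $a(t)/b(t) \to 1$, $a(n)$ is an integer for every positive integer $n$, and the sequence $(a(n))$ is universal.
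\end{theorem}

\begin{proof}
We can assume $\delta < 1$. For $k \geq 1$, the facts recalled above give
\[
 (\log b)^{(k)} = O(t^{1-\delta-k}) = O(t^{-\delta k}).
\]
The quotient $b^{(k)}/b$ is a sum of products of derivatives of $\log b$ whose orders add up to $k$, so it too is $O(t^{-\delta k})$. Let $y$ be given by Lemma~\ref{flexible:lemma}, and let $g = b \cdot (1+y)$. Then $g/b \to 1$, and, by the Leibniz rule, $g$ satisfies the hypotheses of Theorem~\ref{perturbation:thm}. Let $(m_n)$ be the universal sequence that the theorem provides.

Fix a smooth function $\psi$ supported in $(-1/2, 1/2)$ with $\psi(0) = 1$, and define
\begin{equation}
\label{interpolation:eq}
 \varphi(t) = \sum_n \frac{m_n - g(n)}{b(n)} \, \psi(t-n),
\end{equation}
where the sum is over all sufficiently large $n$. The coefficients are $O(n^{-N})$ for every $N$, and the supports are disjoint, so $\varphi$ is negligible. By Lemma~\ref{flexible:lemma}, $a = b \cdot (1 + y + \varphi)$ belongs to a Hardy field. We have $a/b \to 1$, and $a(n) = m_n$ for large $n$. Changing $a$ on a bounded interval, we can arrange that $a(n) = m_n$ for every $n$.
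\end{proof}

By multilinearity, the restriction to functions with values in $[-1,1]$ is immaterial. So Theorem~\ref{main:thm} contains the statement displayed in the introduction. Taking $T_i = T^i$ there shows that $(a(n))$ is good for multiple convergence. Recurrence follows as well.

\begin{corollary}
\label{recurrence:cor}
Let $a$ be as in Theorem~\ref{main:thm}. Suppose $T_1, \ldots, T_l$ generate a nilpotent group of measure-preserving transformations of a probability space $(X,\mu)$. For $1 \leq i \leq k$, let $S_i(m) = T_1^{p_{i,1}(m)} \cdots T_l^{p_{i,l}(m)}$, where the $p_{i,j}$ are integer-valued polynomials that vanish at $0$. If $\mu(A) > 0$, then
\[
 \lim_{N \to \infty} \frac{1}{N} \sum_{n=1}^N \mu \big( A \cap S_1(a(n))^{-1} A \cap \cdots \cap S_k(a(n))^{-1} A \big) > 0.
\]
\end{corollary}

\begin{proof}
Since $(a(n))$ is universal, the limit exists and is unchanged when $a(n)$ is replaced by $n$. In that form, its positivity is Leibman's nilpotent Szemer\'edi theorem \cite{leibman}.
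\end{proof}

In particular, $(a(n))$ is good for multiple recurrence. By the Furstenberg correspondence principle, if $E \subseteq \ZZ^d$ has positive upper density and $v_1, \ldots, v_k \in \ZZ^d$, then $E$ contains a configuration $x, x + a(n) v_1, \ldots, x + a(n) v_k$ for all $n$ in a set of positive lower density.

The same interpolation produces sequences with the opposite behavior.

\begin{proposition}
\label{bad:prop}
For every $b$ as in Theorem~\ref{main:thm}, there are functions $a_1$ and $a_2$ in Hardy fields, asymptotic to $b$ and integer-valued on the positive integers, such that $(a_1(n))$ is not good for multiple recurrence and $(a_2(n))$ is not good for multiple convergence. Both failures occur with $k = 1$.
\end{proposition}

\begin{proof}
Let $g$ be as in the proof of Theorem~\ref{main:thm}. We can choose integers $m_n$ with $|m_n - g(n)| \leq 2$ for large $n$ and with any prescribed parities. Since $b$ outgrows every polynomial, the function (\ref{interpolation:eq}) is again negligible. For $a_1$, make every $m_n$ odd. For $a_2$, give $m_n$ the parity of $j$ when $j! \leq n < (j+1)!$. In each case the rotation on two points is a counterexample.
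\end{proof}

\section{Final comments}

Theorem~\ref{main:thm} answers the question as it was posed, but it leaves open whether there is an example given by a logarithmico-exponential formula. Our construction changes $b(n)$ by far more than a bounded amount, in order to keep the local degree small. For a function like $t^{\log t}$, which cannot be adjusted, the degree needed on short intervals near $n$ is of order $\log n$. Our bounds give no information about degrees that grow so quickly.

It would also be interesting to close the gap between $\exp(t^{1-\delta})$ and exponential growth. For $b(t) = \exp(t/\log t)$, a Taylor polynomial of fixed degree approximates $b$ only to within a relative error that is a power of $1/\log t$. This is too large for Lemma~\ref{flexible:lemma} to absorb.

Random constructions of good sequences are well established in ergodic theory; see \cite{flw} for the case of multiple averages. For commuting transformations, Lemma~\ref{pattern:lemma} can also be approached by bounding weighted averages in terms of the Gowers norms of the weights, as in \cite{fhk}. The argument of Section~\ref{signs:section} requires no differencing and no knowledge of how the sequences are generated. It applies to any shift-invariant family for which the averages of products converge with a uniform bound on metastability.

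\end{document}
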